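# Exhaustive shooting method for finding periodic orbits of nonlinear dynamical systems at the entropy rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levenberg–Marquardt shooting is extended to a method that needs no initial guess and provably misses no quantitatively nondegenerate orbit. For any $C^\infty$ vector field and any $\eta>0$, it finds and certifies all periodic orbits in a given compact region that have period at most $T$ and Floquet determinant at least $\gamma$. It uses $O(e^{(h+\eta)T}\gamma^{-\eta})$ bit operations, where $h$ is the topological entropy in the region. Neither hyperbolicity nor a symbolic coding is assumed, and the exponent $h$ cannot be lowered. A second version, valid for $C^2$ fields, lists the well-conditioned orbits in polynomial time per orbit. Forced systems and the design of orbits with prescribed characteristics are also covered.

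**Keywords:** Finding periodic orbits · Levenberg–Marquardt algorithm · Multiple shooting · Topological entropy · Computational complexity

## 1 Introduction

Periodic orbits organize the motion of a chaotic system, and long-time averages can be expanded as sums over them [1]. Such expansions require all the orbits up to a given period. One therefore needs to know both that a search is complete and how much a complete search costs.

Existing methods are either local or exhaustive. The optimized shooting method of Dednam and Botha [2] is local. It treats the period as an unknown and applies the Levenberg–Marquardt (LM) algorithm to the mismatch between the ends of a trajectory. Cvitanović, Davidchack and Siminos [3] had earlier combined LM with multiple shooting. Variational methods [4,5] converge from rough guesses, and Lasagna and Burton [6] have recently used one to compute very long orbits of Kolmogorov flow. None of these methods guarantees that a particular orbit will be found.

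Exhaustive methods use interval arithmetic and transition graphs [7,8]. Galias [7] showed how to find all cycles of a given length in this way. Galias and Tucker [9] found all Lorenz orbits with up to 16 returns, using the fact that these orbits have distinct symbol sequences. We know of no bound relating the cost of such searches, for a general system, to the entropy or to the number of orbits.

On the theoretical side, Burguet [10] proved that saddles of a $C^\infty$ surface diffeomorphism with exponents bounded away from zero multiply at the rate of the entropy. His theorem counts the orbits but does not locate them. Papadimitriou and Vishnoi [11] proved hardness results for limit cycles, and Everett [12] related entropy to the complexity of certain decision problems.

In this article we construct a complete set of certified starting values for LM shooting, at a cost whose exponential rate is the entropy (Theorem 1). We then obtain polynomial cost per orbit for well-conditioned orbits (Theorem 2). To our knowledge both bounds are new. Local polynomial approximation and the covering estimate in the Appendix come from Yomdin's theory [13,14]. The new step in Theorem 1 is to link trajectory segments on a fine grid while distinguishing them only on a much coarser one.

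The results are asymptotic in the period, at fixed dimension. The constants are large, and no numerical experiments are reported.

Section 2 describes the method, and Sec. 3 proves its completeness and cost. Section 4 compares it with other methods and with lower bounds. Section 5 treats long, well-conditioned orbits, and Sec. 6 treats forced systems and design problems. Section 7 concludes.

## 2 Exhaustive shooting method

We first recall the LM iteration. Norms are Euclidean, and $\sigma(A)$ denotes the $m$-th singular value of an $m\times m'$ matrix with $m\le m'$. For a residual $G:\mathbb R^{m'}\to\mathbb R^m$, the iteration is

$$z_{j+1}=z_j-(A^{\mathsf T}A+\lambda I)^{-1}A^{\mathsf T}G(z_j),\qquad A=DG(z_j),\quad \lambda=|G(z_j)|^2. \tag{1}$$

Zeros of $G$ are left fixed. This damping is due to Yamashita and Fukushima [15]. We need the standard local theory with explicit constants.

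**Lemma 1.** *Let $B\ge8$, $0<g\le1$ and $d=g^2/(4B^3)$. Suppose that $\|DG\|\le B$ and $\|D^2G\|\le B^2$ on the unit ball about $z_0$.*

*(a) If $\sigma(DG(z_0))\ge2g$ and $|G(z_0)|\le g^2/(4B^2)$, then (1) converges to a zero $\Pi(z_0)$, and*
$$|G(z_{j+1})|\le (B/g)^2|G(z_j)|^2,\qquad |z_j-\Pi(z_0)|\le2|G(z_j)|/g .$$

*(b) If $G(z_0)=0$ and $\sigma(DG(z_0))\ge3g$, the conclusion of (a) holds from every $z$ with $|z-z_0|\le d$. Moreover, $\Pi(z)$ lies in the connected component of $G^{-1}(0)$ that contains $z_0$.*

*Proof.* The step equals $-A^{\mathsf T}(AA^{\mathsf T}+\lambda I)^{-1}G$. While $\sigma(A)\ge g$, its length is at most $|G|/g$, and the linearized residual is at most $\lambda|G|/g^2$. Taylor's formula bounds the new residual by
$$(1+B^2/2)|G|^2/g^2\le(B/g)^2|G|^2\le|G|/4 .$$
The total displacement is thus at most $2|G(z_0)|/g\le g/(2B^2)$, so $\sigma(A)\ge g$ persists. This proves (a).

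In (b), the two inequalities assumed in (a) hold throughout the ball of radius $d$. There $\Pi$ is a uniform limit of continuous maps. Its image is therefore connected, and it contains $z_0$. ∎

Now consider $\dot x=f(x)$ in $\mathbb R^N$, $N\ge2$, with flow $\varphi_t$. The search region $K$ is a finite union of compact rational boxes. Let $\Lambda$ be the largest invariant subset of $K$, and $h$ the topological entropy of the flow on $\Lambda$ (zero if $\Lambda$ is empty).

After cutting off $f$ outside a neighbourhood of $K$ and rescaling time, we may assume that $f$ has compact support and
$$|f|,\ \|Df\|,\ \|D^2f\|\le1 .$$
Rescaling changes neither $hT$ nor the Floquet multipliers. We assume that $f$ can be evaluated to $b$ bits in time polynomial in $b$. Polynomial systems with rational coefficients, such as Rössler's, are included.

A *cycle* is a nonconstant periodic orbit $\Gamma$ together with a period $\tau>0$, not necessarily the least one. We identify it with the circle $Z=\Gamma\times\{\tau\}$ of zeros of the shooting residual
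$$R(x,\tau)=\varphi_\tau(x)-x .$$
Its *Floquet determinant* is $\Delta=\prod|1-\mu_i|$, taken over the $N-1$ nontrivial multipliers. A *target* is a cycle in $K$ with $\tau\le T$ and $\Delta\ge\gamma$.

**Theorem 1.** *Let $f$ be $C^\infty$ and $0<\eta\le1$. There are a constant $C=C(f,K,\eta)$ and a deterministic algorithm which, given positive integers $T$ and $1/\gamma$, returns a list of rational points $z=(x,\tau)$ with these properties.*

*(i) From each entry, iteration (1) for $R$ converges quadratically to a point of a cycle, at distance at most $\gamma$ from the entry. This cycle lies within $\eta$ of $K$ and has period at most $T+\eta$.*

*(ii) Every target is obtained from exactly one entry.*

*(iii) The algorithm uses at most $Ce^{(h+\eta)T}\gamma^{-\eta}$ bit operations, and evaluates $f$ at no more than $C(e^T/\gamma)^\eta$ points.*

The algorithm uses bounds on finitely many derivatives of $f$, but does not need to know $h$. Since $\eta$ is arbitrary, the rate remains arbitrarily close to $h$ even when $\gamma$ decays like $e^{-aT}$, for any fixed $a$.

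**Parameters.** Fix an integer $p\ge2$, to be chosen in Sec. 3.3, and put $k=p^2$. Let $\beta_0\ge k+3N/\eta$ be a large constant. Let $\beta$ be the least power of two with $\beta\ge\beta_0$ and $\beta^k\ge3^{T+3}/\gamma$. Set
$$B=\beta^k,\qquad \rho=\beta^{-2},\qquad \xi=\beta^{-p-3},\qquad \varepsilon=\beta^{-p-5},$$
$$g=B^{-2N-4},\qquad \nu=g^4,\qquad \omega=6B\nu/g .$$
With $d$ as in Lemma 1, these satisfy
$$3B\nu\le g^2/(4B^2),\qquad 5B^2\omega\le d,\qquad 2B\omega<\min(\rho,\gamma). \tag{2}$$

The multiple-shooting residual with $k$ segments is
$$F(y)=\big(\varphi_t(x_i)-x_{i+1}\big)_{i=0}^{k-1},\qquad y=(x_0,\dots,x_{k-1},t),\quad x_k=x_0. \tag{3}$$
Each zero $(x,\tau)$ of $R$ has a *lift* to a zero of $F$, given by $t=\tau/k$ and $x_i=\varphi_{it}(x)$.

A *cell* is a half-open cube of the lattice $\rho\mathbb Z^N$. All numerical tests have a tolerance. A test "$a\le c$" must succeed if $a\le c$ and fail if $a>2c$. A test "$a\ge c$" must succeed if $a\ge c$ and fail if $a<c/2$.

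**Step 1: fine graphs.** For each $\hat t\in\varepsilon\mathbb Z\cap[0,T/k]$, form a graph. Its vertices are the points $v\in\varepsilon\mathbb Z^N$ that pass the test
$$\max_{0\le s\le\hat t}\operatorname{dist}(\varphi_s(v),K)\le\xi . \tag{4}$$
There is an edge $v\to w$ when the pair passes the test
$$|\varphi_{\hat t}(v)-w|\le\xi . \tag{5}$$

**Step 2: coarse itineraries.** List the sequences of cells $(Q_0,\dots,Q_{k-1})$ visited by paths $v_0\to\dots\to v_{k-1}$. To do so, run a depth-first search on sequences of cells, storing with each prefix the set of possible last vertices. Individual paths are never enumerated. Each itinerary defines a *tube*
$$W=\overline Q_0\times\dots\times\overline Q_{k-1}\times\overline I ,$$
where $I$ is the half-open interval of the lattice $\rho\mathbb Z$ containing $\hat t$. Discard repeated tubes.

**Step 3: starting values.** On each tube, compute a rational polynomial map $P$ of fixed degree with $|F-P|\le\nu$. Compute a bounded number of points $y'$ meeting every connected component of
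$$X_W=\{y\in W:|P(y)|^2\le\nu^2\}.$$
For each, take a rational *seed* $z=(x,\tau)$ within $\nu$ of $(x_0',kt')$. Accept it if it passes the tests $\sigma(DR(z))\ge4g$, $|f(x)|\ge4g$ and $\tau\ge1$.

**Step 4: repetitions.** Join two accepted seeds $z,z'$ if their tubes intersect and they pass the test
$$\min_{0\le s\le T}|(\varphi_s(x),\tau)-z'|\le2B\omega . \tag{6}$$
Return one seed from each connected class.

## 3 Completeness and cost of the search

### 3.1 Conditioning of the shooting residual

Gronwall's inequality gives $\|D\varphi_t\|\le e^{|t|}$ and $\|D^2\varphi_t\|\le e^{2|t|}$. Hence $\|DR\|\le B$ and $\|D^2R\|\le B^2$ for $|\tau|\le T+2$.

**Lemma 2.** *A cycle with $\Delta\ne0$ is a connected component of $R^{-1}(0)$. On a target, $\tau\ge2\pi$, $|f|\ge Bg$ and $\sigma(DR)\ge Bg$.*

*Proof.* Take an orthonormal basis beginning with $f(x)/|f(x)|$. The monodromy matrix is then
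$$M=\begin{pmatrix}1&*\\0&A\end{pmatrix},\qquad |\det(I-A)|=\Delta .$$
Deleting the zero first column of $DR=(M-I,\ f)$ leaves a square matrix whose determinant has modulus $|f|\Delta$. So $DR$ is onto exactly when $\Delta\ne0$. In that case the zero set is a one-dimensional manifold near the circle $Z$, which proves the first claim.

Now let $Z$ be a target. Put $w=\ddot x=Df\,f$, and let $w^\perp$ be its component normal to $f$. By the Fenchel–Borsuk theorem, a closed regular curve has total curvature at least $2\pi$:
$$\int_0^\tau |w^\perp|/|f|\,ds\ge2\pi .$$
Since $|w|\le|f|$, we get $\tau\ge2\pi$. We may also start the orbit at a point of speed $u$ where $|w^\perp|\ge u/B$.

We have $\dot w=Df\,w+D^2f(f,f)$ and $|f(x(s))|\le e^su$. As $w$ is periodic, variation of constants gives $|(I-M)w(0)|\le B^2u^2$. Also $\sigma(I-A)\ge\gamma B^{2-N}\ge B^{1-N}$. Taking normal components,
$$B^{-N}u\le|(I-A)w^\perp(0)|\le B^2u^2 .$$
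Thus $u\ge B^{-N-2}$, and $|f|\ge B^{-N-3}$ along the whole orbit. Finally, $\sigma(DR)\ge|f|\Delta B^{1-N}\ge B^{-2N-3}=Bg$. ∎

### 3.2 Proof of (i) and (ii)

On a tube, each $\varphi_t$ is $\beta$-Lipschitz. On $X_W$ we have $|F|\le2\nu$, and so
$$|R(x_0,kt)|\le2\nu(1+\beta+\dots+\beta^{k-1})\le2B\nu . \tag{7}$$
Every seed therefore has $|R(z)|\le3B\nu$.

By (2) and Lemma 1(a), an accepted seed converges quadratically to a zero $\Pi(z)$ within $\omega\le\gamma$ of it. The last two acceptance tests ensure that this zero belongs to a cycle. The estimate used in (7) also shows that each node and the segment time of its lift differ from those of $y'$ by at most
$$2B\nu+B(\nu+\omega)\le2B\omega<\rho . \tag{8}$$
Comparing with a path that produced the tube, the cycle stays within $(\sqrt N+1)\beta\rho+2\rho+2\xi\le3N/\beta\le\eta$ of $K$. Its period is at most $T+k\rho+\nu+\omega\le T+\eta$. This proves (i).

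Let $Z$ be a target, and let $y^*$ be the lift of any of its points. Round each coordinate of $y^*$ down to a multiple of $\varepsilon$. The left sides of (4) and (5) are then at most $(\beta\sqrt N+\sqrt N+1)\varepsilon\le\xi$, so the rounded nodes form a path. Rounding preserves cells, because $\rho/\varepsilon$ is an integer. Hence $y^*$ belongs to a listed tube.

Let $W$ be any listed tube containing $y^*$. Then $y^*\in X_W$. Project its component by $y\mapsto(x_0,kt)$, and attach the segment of length at most $\nu$ that leads to the seed $z$ of this component. The resulting set $Y$ is connected, meets $Z$, and satisfies $|R|\le3B\nu$.

By Lemmas 1(b) and 2, any point of $Y$ within $d$ of $Z$ is in fact within $\omega$ of $Z$. On $Y$, the distance to $Z$ therefore takes the value zero and omits the interval $(\omega,d]$. By connectedness it is at most $\omega$ everywhere on $Y$. It follows that $z$ is accepted and $\Pi(z)\in Z$. This argument allows any number of degenerate orbits elsewhere in $W$.

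It remains to show that the accepted seeds converging to $Z$ form exactly one class. The tubes meeting the lifted circle are closed and cover it, so their intersection graph is connected. Each supplies a seed converging to $Z$. By (8), the tube of any other such seed intersects one of these tubes. Two seeds within $\omega$ of $Z$ pass (6), so all these seeds belong to one class.

Conversely, the map $(x,\tau)\mapsto(\varphi_s(x),\tau)$ preserves $Z$, and both it and its inverse are $B$-Lipschitz. A seed joined to one within $\omega$ of $Z$ is therefore within $5B^2\omega\le d$ of $Z$, and it also converges to $Z$. This proves (ii). ∎

### 3.3 Proof of (iii)

Below, $C$ depends only on $f,K,\eta,p$, and $c$ is an absolute constant. We use the following estimate, proved in the Appendix. Write $d_t(x,y)=\max_{0\le s\le t}|\varphi_s(x)-\varphi_s(y)|$.

**Lemma 3.** *For every $\eta>0$ there are $\delta,C>0$ such that, for all $t\ge0$ and $0<\rho\le1$, the set*
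$$A_t=\{x:\operatorname{dist}(\varphi_s(x),K)\le\delta\ \text{ for }0\le s\le t\}$$
*can be covered by $Ce^{(h+\eta)t}\rho^{-N}$ sets of $d_t$-diameter at most $\rho$.*

**Number of itineraries.** Apply Lemma 3 with $\eta/2$. We may assume $\rho\le\delta$, since this excludes only finitely many inputs. Divide a path with at most $k$ vertices into at most $p$ consecutive groups, each with at most $p$ vertices.

Consider a group $v_a,\dots,v_{a+p'-1}$. For $0\le i<p'$ and $0\le s\le\hat t$, the edge test gives
$$|\varphi_{i\hat t+s}(v_a)-\varphi_s(v_{a+i})|\le2\xi\beta^p=2\beta^{-3}\le\rho/2 .$$
Together with (4), this shows that $v_a\in A_{p'\hat t}$, where $p'\hat t\le T/p$.

Once a covering set containing $v_a$ is specified, each vertex of the group is confined to a set of diameter at most $3\rho$. Such a set meets at most $5^N$ cells. The number of itineraries of any one length is therefore at most
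$$5^{Nk}\big(Ce^{(h+\eta/2)T/p}\rho^{-N}\big)^p\le C'e^{(h+\eta/2)T}\beta^{2Np}. \tag{9}$$
This is the purpose of the two grids: the factor $\rho^{-N}$ is paid only $p$ times, although there are $p^2$ segments.

There are at most $C\beta^{p+6}$ graphs, each with at most $C\beta^{N(p+5)}$ vertices. Extending a prefix in Step 2 costs at most $C\beta^{cNp}$.

**Integration.** Use an explicit Runge–Kutta method of fixed order $m$, with rational coefficients, step at most $1/\beta$ and rounding error at most $\beta^{-m-1}$ per step. Its error up to time $T+2$ is at most $CB(T+2)\beta^{-m}$. For any fixed $a$, a sufficiently large $m$ thus gives $\varphi_t(x)$ to accuracy $B^{-a}$. The cost is $\beta$ times a power of $\log B$, hence at most $C\beta^2$. Finite differences give $DR$, and sampling at time intervals $\varepsilon$ implements (4).

**Interpolation.** Induction on the variational equations bounds the $r$-th partial derivatives of $(x,t)\mapsto\varphi_t(x)$ by $C_re^{r|t|}$. On $\overline Q_i\times\overline I$, tensor-product interpolation with $r$ equally spaced nodes per coordinate therefore has error at most
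$$C_r(\beta\rho)^r=C_r\beta^{-r}.$$
Take $r=(8N+16)k+1$ and $\beta_0\ge2kC_r$. With sufficiently accurate nodal values, this gives the polynomial $P$ of Step 3. Its degree and number of variables do not depend on $T$ or $\gamma$, and its coefficients have $O(\log B)$ bits.

**Sampling.** We use the following result [16, Ch. 13]. Suppose a semialgebraic set is given by a fixed number of polynomials, of fixed degree, in a fixed number of variables, with $b$-bit rational coefficients. Then a bounded number of its points, meeting every connected component, can be computed to $b$ bits in time polynomial in $b$.

Step 3 consequently costs at most $C\beta^2$ per tube. For (6), approximate $s\mapsto\varphi_s(x)$ by polynomials of fixed degree on intervals of length $1/\beta$, and decide the resulting univariate inequalities. Each tube intersects at most $3^{kN+1}$ tubes, so Step 4 costs at most $C\beta^c$ per tube.

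By (9), the total cost is at most
$$Ce^{(h+\eta/2)T}\beta^{cNp}\le C'e^{(h+\eta/2)T}(3^T/\gamma)^{cN/p}.$$
Choosing $p\ge4cN/\eta$ gives the stated bound.

Finally, values of $f$ are needed only to accuracy $B^{-a}$, for some fixed $a$. They can all be read from one table of fixed-degree interpolants on cubes of side $1/\beta$. Building the table takes $C\beta^N\le C'(e^T/\gamma)^\eta$ evaluations. ∎

## 4 Comparison with related methods and lower bounds

The method of [2] could be made complete by starting it from every point of a grid of spacing comparable to $d$. Lemmas 1 and 2 then give a cost of $(e^T/\gamma)^{O(N^2)}$, with time measured in the units fixed by the derivative bounds on $f$. That grid is exponentially large even when $h=0$. Table 1 summarizes the guarantees.

| Method | Extra input | Completeness | Cost of a complete search |
|---|---|---|---|
| Shooting and variational methods [2–6] | A guess for each orbit | Not guaranteed | Not applicable |
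| Interval subdivision [7] | None | When verification succeeds | No entropy bound known to us |
| Symbolic search [9] | A coding that separates orbits | For the coded system | System-specific |
| Theorem 1 | None | All orbits with $\Delta\ge\gamma$ | $Ce^{(h+\eta)T}\gamma^{-\eta}$ |
| Theorem 2 | None | All orbits with condition number at most $\kappa$ | $C(T\kappa)^{O(N^2)}$ per orbit |

*Table 1. Guarantees of the methods discussed in the text.*

**The exponent $h$ is optimal.** Suppose that $h>0$ and that $K$ contains hyperbolic basic sets with entropy arbitrarily close to $h$. A basic set of entropy $h'>0$ has $e^{(h'+o(1))T}$ periodic orbits of period at most $T$ [17]. By hyperbolicity, their determinants $\Delta$ have a common positive lower bound. Merely writing down the answer therefore rules out every exponent smaller than $h$.

This hypothesis holds for every periodically forced planar system with $h>0$ and $\Lambda\subset\operatorname{int}K$ (see Sec. 6). Indeed, an ergodic measure of positive entropy for a smooth surface diffeomorphism is approximated in entropy by horseshoes arbitrarily near its support [18, Supplement]. For each such system, Theorem 1 thus attains the best possible exponential rate. Lian and Young [19] give the corresponding horseshoe theory for flows.

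**The hypotheses cannot simply be dropped.** Without a nondegeneracy threshold, the number of periodic orbits can grow superexponentially [20].

Finite smoothness does not suffice either. In polar coordinates near the unit circle, consider the $C^m$ system
$$\dot r=(r-1)^{2m+1}\sin\frac1{r-1},\qquad\dot\theta=1 .$$
The circle $r=1+1/(\pi j)$ has period $2\pi$, and its determinant is comparable to $j^{1-2m}$. There are therefore at least a constant times $\gamma^{-1/(2m-1)}$ targets. This contradicts (iii) when $\eta<1/(2m-1)$.

## 5 Long unstable orbits in polynomial time

One often wants a few long orbits without computing all the shorter ones. This is possible whenever the multiple-shooting equations are well conditioned, however large the Floquet multipliers may be.

Use (3) with $n=T+2$ segments, and border its Jacobian by the usual phase condition:
$$J(y)(u,s)=\big(DF(y)(u,s),\ f(x_0)\cdot u_0\big).$$
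The *condition number* of a cycle is the minimum of $\|J(y)^{-1}\|$ over its lifts.

**Theorem 2.** *Let $f$ be $C^2$. Given positive integers $T_0\le T$ and $\kappa$, a deterministic algorithm lists points from which (1), applied to $F$, converges quadratically to lifts of pairwise different cycles.*

*(i) Every cycle in $K$ with period in $[T_0,T]$ and condition number at most $\kappa$ occurs.*

*(ii) Every listed cycle has condition number at most $4\kappa$. It lies within $1/(n\kappa)$ of $K$, and its period lies within $1/(n\kappa)$ of $[T_0,T]$.*

*(iii) The $j$-th entry appears within $Cj(T\kappa)^{cN^2}$ bit operations. If there are $m$ entries, the algorithm halts within $C(m+1)(T\kappa)^{cN^2}$ operations. Here $C=C(f,K)$ and $c$ is absolute.*

The idea is to make good conditioning a property that can be checked one edge at a time. We use quadratic forms for this, as in Willems' storage functions [21] and in tests for hyperbolicity [22,23]. Here they select individual orbits from an invariant set that need not be hyperbolic.

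*Proof.* We reset the parameters. Let $B$ be the least power of two with $B\ge100Nn\kappa$, and put
$$g=B^{-1},\quad \rho=B^{-7},\quad \theta=B^{-9},\quad \omega=B^{-12},\quad \xi=B^{-14},\quad \varepsilon=B^{-15}.$$
For $|t|\le2$, the matrix $J$ has norm at most $B$ and is $B^2$-Lipschitz in $y$. In Lemma 1 we now have $d=B^{-5}/4$. Euler's method and finite differences compute $\varphi_t$ and $D\varphi_t$ to accuracy $\varepsilon$ in time polynomial in $B$.

**Certificates.** Let $y=(v_0,\dots,v_{n-1},\hat t)$ have coordinates in $\varepsilon\mathbb Z$, with $0\le\hat t\le1$. Fix rational $\varepsilon$-approximations $M_i$ and $c_i$ of $D\varphi_{\hat t}(v_i)$ and $f(\varphi_{\hat t}(v_i))$, depending only on $(v_i,\hat t)$. Likewise fix an approximation $\hat f$ of $f(v_0)$. These define a matrix $\hat J$ with $\|\hat J-J(y)\|\le B\varepsilon$. Write
$$q(u,s)=|\hat J(u,s)|^2-\frac{|u|^2+s^2}{4\kappa^2}=\sum_{i=0}^{n-1}\ell_i,$$
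$$\ell_i=|M_iu_i+c_is-u_{i+1}|^2-\frac{|u_i|^2+s^2/n}{4\kappa^2},$$
where $u_n=u_0$ and the term $(\hat f\cdot u_0)^2$ is added to $\ell_0$.

A *certificate* is a sequence of quadratic forms $S_i(u_0,s,u_i)$, with $S_0=S_n=0$ and matrix entries in $\varepsilon\mathbb Z\cap[-B,B]$, such that
$$\ell_i+S_i-S_{i+1}\ge-\xi|\zeta_i|^2\qquad(0\le i<n). \tag{10}$$
Here $\zeta_i$ collects the distinct variables among $u_0,s,u_i,u_{i+1}$. Each inequality can be checked exactly in rational arithmetic.

If a certificate exists, summing (10) gives $q\ge-n\xi(|u|^2+s^2)$. Consequently
$$\sigma(J(y))\ge1/(3\kappa). \tag{11}$$

Conversely, suppose that $q$ is positive definite. For $0<i<n$ define
$$S_i^*=\min_{u_1,\dots,u_{i-1}}(\ell_0+\dots+\ell_{i-1}),$$
and put $S_0^*=S_n^*=0$. The minimum exists because the sum is positive definite in the eliminated variables. By construction, $\ell_i+S_i^*-S_{i+1}^*\ge0$.

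Setting the eliminated variables to zero bounds $S_i^*$ from above. Setting $u_{i+1},\dots,u_{n-1}$ to zero and using $q\ge0$ bounds it from below. Since $|\ell_i|\le12(|u_i|^2+|u_{i+1}|^2+s^2)$, we obtain $\|S_i^*\|\le12n$. Rounding the entries changes each form by at most $(2N+1)\varepsilon\le\xi/2$ in norm, and so produces a certificate.

**The search.** Consider the $B$ shifted lattices $\rho\mathbb Z^N+(a\rho/B)(1,\dots,1)$, for $a=0,\dots,B-1$. For each $a$ and each $\hat t\in\varepsilon\mathbb Z\cap[T_0/n-\varepsilon,T/n]$, build a graph with layers $0,\dots,n$ as follows.

- A vertex in layer $i$ is a triple $(v_0,v_i,S_i)$. In the first and last layers it has the form $(v_0,v_0,0)$.
- Its points must pass (4) and lie at least $\theta$ from all faces of the shifted cells.
- Edges preserve $v_0$ and require (5) and (10).

These graphs have total size $CB^{O(N^2)}$. Delete every vertex from which the last layer is unreachable. The search of Step 2 then has no dead ends. It lists the *keys* $(a,\hat t,Q_0,\dots,Q_{n-1})$, each once and with a representative path $y$, at a cost of $CB^{O(N^2)}$ per key.

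Every representative satisfies (11) and $|F(y)|\le2\sqrt n\,\xi\le B^{-13}/2$. Since $\sigma(DF)\ge\sigma(J)$, Lemma 1 gives a zero $\Pi(y)$ within $\omega$ of $y$. At this zero, $\sigma(J)\ge1/(3\kappa)-B^2\omega\ge1/(4\kappa)$. In particular $f(x_0)\ne0$. Also $t>0$, so the zero lifts a cycle. That cycle lies within $2\xi+4\omega$ of $K$, and its period lies within $n(\varepsilon+\omega)$ of $[T_0,T]$. This proves (ii).

Surjectivity of $DF$ implies that of $DR$. By Lemma 2 and its proof, the lifts of this cycle form a connected component of $F^{-1}(0)$.

Now take a cycle as in (i), with a lift satisfying $\sigma(J)\ge1/\kappa$. Each of its $nN$ spatial coordinates lies within $2\theta$ of a face for at most one shift $a$. Some shift therefore keeps all of them more than $2\theta$ from the faces. After rounding to the fine grid, (4) and (5) hold, and
$$\sigma(\hat J)\ge1/\kappa-B^3\varepsilon-B\varepsilon>1/(2\kappa).$$
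A certificate exists, so the key is listed. The limit of its representative is within $B^{-6}\le d$ of the given lift. By Lemma 1(b), it belongs to the same cycle.

**Repetitions.** Maintain a dictionary of keys, and output a representative $y$ only if its key is absent. After each output, compute the samples $(\varphi_s(v_i))_i$ to accuracy $\varepsilon$, for all $s\in\varepsilon\mathbb Z\cap[0,1]$ and all cyclic rotations of the indices. Insert their keys for every shift $a'$ and every $\hat t'$ with $|\hat t'-\hat t|\le2\omega$.

Node by node, each sample is within $4\omega$ of a lift of this cycle, and each lift is within $4\omega$ of a sample. A later representative of the same cycle is thus within $5\omega<\theta$ of a sample. It occupies the same cells and is suppressed.

Conversely, suppose a representative is suppressed by one of these keys. Its limit is then within $\sqrt n(\sqrt N\rho+5\omega)+4\omega\le d$ of a lift of this cycle. By Lemma 1(b) it represents the same cycle. So the outputs are distinct, and (i) holds.

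Each output adds only $B^{O(1)}$ keys, and every key processed either causes an output or is already in the dictionary. This proves (iii). ∎

For example, in a compact hyperbolic set without equilibria, every cycle of period at most $T$ has condition number $O(n^{3/2})$. To see this, split the linear system for $J$ along the invariant bundles. Geometric series solve the stable and unstable parts with norm $O(1/t)=O(n)$. In the flow direction, $s$ is the mean of the right sides and the coefficients are partial sums, which again gives $O(n)$. The phase condition adds an $O(n)$ multiple of $(f(x_i))_i$, a vector of norm at most $\sqrt n$. All orbits of such a set are therefore listed at a cost polynomial in $T$ per entry.

## 6 Forced systems and orbits with prescribed characteristics

A periodically forced system, such as the rotor-bearing model in [2], can be written as $\dot x=f(x,\arg w)$ with
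$$\dot w=iw+(1-|w|^2)w,\qquad w\in\mathbb C .$$
Search in the product of the original region with a neighbourhood of $|w|=1$ that avoids the origin. The invariant set lies over the unit circle, so its entropy is that of the forced system. The additional multiplier is at most $e^{-4\pi}$, so it changes $\Delta$ by less than a factor of two. Both theorems therefore apply wherever the field is smooth.

Design problems require other boundary conditions. Let $\Phi:\mathbb R^{2N+1}\to\mathbb R^{N+1}$ be $C^\infty$, with bounded derivatives, and computable in the same sense as $f$. Put $R_\Phi(x,\tau)=\Phi(x,\varphi_\tau(x),\tau)$.

**Corollary.** *Let $f$ be $C^\infty$. Consider the zeros of $R_\Phi$ with $0\le\tau\le T$, trajectory in $K$ and $\sigma(DR_\Phi)\ge\gamma$. A list of certified LM starting values, containing exactly one for each such zero, can be computed in $Ce^{(h+\eta)T}\gamma^{-\eta}$ bit operations.*

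*Proof.* Scale $\Phi$ so that its first two derivatives have norm at most $1/2$. This changes $\gamma$ by a constant factor. Replace the last block of (3) by $\Phi(x_0,\varphi_t(x_{k-1}),kt)$. The derivative bounds and (7) then hold for $R_\Phi$. Each target is now an isolated point, and the hypothesis on $\sigma$ replaces Lemma 2. Omit the speed and period tests, and take $s=0$ in (6). Steps 1 and 2 never used periodicity, so the rest of Sec. 3 applies unchanged. ∎

Unknown parameters are included as variables with zero time derivative, and $h$ is then the entropy of the enlarged system. The Rössler pulse problem of [2, Sec. 5] has this form with $N=6$. Its seven conditions are closure of the orbit, the prescribed initial point, and $\dot x_3(0)=0$. The corollary finds all of its solutions in a given region that meet the nondegeneracy threshold.

## 7 Conclusion

LM shooting can be supplied with a complete, certified set of starting values. For $C^\infty$ systems, the cost grows at the rate of the topological entropy, which is the best possible rate in general. Well-conditioned orbits can be listed in polynomial time each, even inside a nonhyperbolic invariant set. Reducing the dependence on the dimension, and implementing the searches efficiently, remain open tasks.

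## Appendix A: Proof of Lemma 3

The argument is Yomdin's reparametrization method [14], applied to dynamical balls as by Buzzi [24]. We include it because we need an estimate that is uniform in $\rho$ and valid near $K$.

Write $|\psi|_r$ for the supremum of the norms of the partial derivatives of orders $1,\dots,r$. We use the Yomdin–Gromov lemma [25,26]. It states that a semialgebraic subset of a bounded box, of dimension at most $N$, is the union of boundedly many images of $C^r$ maps $\psi$ on $(0,1)^N$ with $|\psi|_r\le1$. The bound depends only on $r$, the box, and the number and degrees of the defining polynomials. Below, $c$ denotes constants depending only on $r$ and $N$.

**One step.** Let $\Psi:\mathbb R^N\to\mathbb R^N$ and $\zeta:(0,1)^N\to\mathbb R^N$ satisfy $|\Psi|_r\le e^m$ and $|\zeta|_r\le1$. We claim that $\{|\Psi\circ\zeta|\le1\}$ is covered by the images of at most $ce^{mN/r}$ maps $\psi:(0,1)^N\to(0,1)^N$ that are 1-Lipschitz and satisfy $|\Psi\circ\zeta\circ\psi|_r\le1$.

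The chain rule gives $|\Psi\circ\zeta|_r\le ce^m$. Cover the cube by $ce^{mN/r}$ subcubes of side $e^{-m/r}$, and rescale each to unit size. The resulting map $H$ has $r$-th derivatives bounded by $c$. If $P$ is its Taylor polynomial of degree $r-1$ at the centre, then $H-P$ and its derivatives up to order $r$ are bounded by $c$.

Thus $\{|H|\le1\}\subset\{|P|\le1+c\}$. Apply the Yomdin–Gromov lemma to the graph of $P$ over the latter set. It gives at most $c$ maps $\psi$ with $|\psi|_r\le1$ and $|P\circ\psi|_r\le1$, and hence $|H\circ\psi|_r\le c$. A further bounded subdivision proves the claim.

**Small scales.** Choose $r$, and then $m$, so large that $ce^{mN/r}\le e^{\eta m/2}$. Choose $a>0$ so small that the maps
$$\Psi_y(u)=\big(\varphi_m(y+au)-\varphi_m(y)\big)/a$$
satisfy $|\Psi_y|_r\le e^m$ for every $y$.

Let $E$ have $d_t$-diameter at most $a$. Take $y\in E$ and put $y_j=\varphi_{jm}(y)$. Start with a bounded number of unit cubes covering the unit ball, and apply the claim successively to $\Psi_{y_0},\Psi_{y_1},\dots$. This covers $E$ by at most $ce^{\eta t/2}$ images of maps $\chi$ on $(0,1)^N$, for which all the maps
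$$(\varphi_{jm}\circ\chi-y_j)/a,\qquad 0\le j\le t/m,$$
are $\sqrt N$-Lipschitz. Earlier Lipschitz bounds survive because each later reparametrization is 1-Lipschitz.

Hence $\varphi_s\circ\chi$ is $ae^m\sqrt N$-Lipschitz for all $0\le s\le t$. Subdividing the cubes covers $E$ by $Ce^{\eta t/2}\rho^{-N}$ sets of $d_t$-diameter at most $\rho$.

**The fixed scale.** By the definition of entropy, for some large $m'$ the set $\Lambda$ is covered by at most $e^{(h+\eta/2)m'}$ open subsets of $\mathbb R^N$ of $d_{m'}$-diameter at most $a$. Let $U$ be their union. By compactness there are $\delta,L>0$ such that $U$ contains every point whose trajectory stays within $\delta$ of $K$ for $|s|\le L$.

For $t\ge2L$, split $[0,t]$ into an initial interval of length $L$, intervals of length $m'$, and a final interval of length between $L$ and $L+m'$. A trajectory from $A_t$ begins each middle interval in $U$. The two end intervals require only boundedly many covering sets, as does the case $t<2L$. So $A_t$ is covered by $Ce^{(h+\eta/2)t}$ sets of $d_t$-diameter at most $a$. Applying the small-scale estimate to each of them proves the lemma. ∎
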